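# Proof-Relevant Interpolation for Circular Proofs by Solving Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osorio-Valencia and Saurin recently showed that a circular proof in linear logic with fixed-points factors through an interpolant, provided it has a trace manifold and its cuts are (semi-)analytic: there are two valid circular proofs whose cut reduces to the given one. We give a short, self-contained proof of this theorem. We read Maehara's rules as a system of equations on the graph of the proof, and eliminate the unknowns in an order supplied by the trace manifold. This replaces the two unfolding algorithms and the inductive invariants of the original argument. We also show that, with determinisation of Büchi automata, the same construction interpolates valid circular proofs that have no trace manifold.

**Keywords.** Circular proofs, interpolation, cut-reduction, linear logic, fixed-point equations.

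## 1 Introduction

An interpolation theorem can be read as a statement about consequence or as a statement about proofs. In the first reading it provides an intermediate formula. In the second it splits a given proof into two parts from which that proof can be recomputed. For circular proofs the second reading carries an extra obligation, since both parts must satisfy a global validity condition.

**Interpolation.** Maehara [8] proved Craig's theorem [4] by colouring the formulas of a cut-free proof left or right and computing an interpolant for each sequent from those of its premises. Saurin [13] showed that in linear logic this computation can be undone. It turns a proof $\pi$ of $\vdash\Gamma,\Delta$ into proofs of $\vdash\Gamma,I$ and $\vdash\Delta,I^\perp$ whose cut reduces to $\pi$.

**From finite to circular proofs.** Osorio-Valencia and Saurin [11] extended this result to circular proofs with cuts. Every infinite path of the given proof is present in both factors, but the trace that validates it survives in only one. In the other factor the interpolant has to provide a valid trace, and for this its fixed-points must be nested correctly.

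In [11] a fixed-point is bound at each companion, so the nesting is dictated by the shape of the proof tree. The proof is therefore reshaped twice: once to make the colours of buds and companions agree, and once to make the tree compatible with an induction order. The validity certificate, a trace manifold, is transported through both transformations. It is then carried through the interpolation by an induction with a six-part invariant.

**Why solve equations.** The nesting does not have to follow the tree. Maehara's rules give one equation for each coloured sequent, and the unknowns can be eliminated in any order. Whatever the order, the solutions satisfy the equations literally, up to one unfolding, so the two factors can be built one inference at a time. The order only decides which fixed-point governs an infinite path: it is that of the recurring vertex eliminated last. It therefore suffices to order the vertices so that this vertex indicates a side on which the path is already valid. A greedy choice achieves this.

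**Related works.** The main theorem is that of [11], and our contribution is its proof. We draw on three lines of work.

- **(i) Proof-relevant interpolation:** this form of the problem goes back to Čubrić [5]. The local steps of Table 1 are Saurin's [13], with the cases for cuts and fixed-points added in [11].
- **(ii) Interpolation for circular proofs:** Shamkanov [14] adapted Maehara's method to circular proofs, and it has since been applied to modal $\mu$-calculi [1, 9, 6]. Interpolants are obtained from systems of equations in, for instance, [15]. These works do not recover the given proof by cut-reduction. The idea of giving the greatest fixed-point to the side that lacks a valid trace is taken from [11].
- **(iii) Equations and induction orders:** elimination of fixed-point unknowns goes back to Bekić [2]. Lemma 6 is a version of the Gaussian elimination that turns parity formulas into ordinary ones, as presented by Kupke, Marti and Venema [7, Section 7]. Trace manifolds are due to Brotherston [3], and Lemma 11 is a version of his argument that they imply validity. The removal of one vertex at a time in Lemma 12 follows the construction of induction orders [16, 3].

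**Contributions and organisation of the paper.** Section 2 fixes the definitions. Section 3 interpolates any circular proof whose coloured graph has a suitable ordering, called a ranking. Section 4 obtains a ranking from a trace manifold and concludes with the main theorem, Theorem 13. These sections rely on no result of the works above. Section 5 concludes.

The appendix is not needed for Theorem 13. It shows that the factors again have trace manifolds, as in [11, Appendix C.5], and extends the theorem to valid circular proofs without a trace manifold.

## 2 Background

### 2.1 Circular proofs for linear logic with fixed-points

We work in the propositional system $\mu\mathsf{LL}^\omega$ of [11].

**Definition 1 (Formulas).** Formulas are taken up to renaming of bound variables and are generated by
$$F::=a\mid a^\perp\mid X\mid 1\mid\bot\mid 0\mid\top\mid F\otimes F\mid F⅋F\mid F\oplus F\mid F\,\&\,F\mid\ !F\mid\ ?F\mid\mu X.F\mid\nu X.F.$$
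Negation fixes variables and swaps $a/a^\perp$, $1/\bot$, $0/\top$, $\otimes/⅋$, $\oplus/\&$, $!/?$ and $\mu/\nu$. For $\sigma\in\{\mu,\nu\}$, the *unfolding* of $\sigma X.F$ is $\mathrm{unf}(\sigma X.F)=F[\sigma X.F/X]$. We write $F\sqsubseteq G$ when $F$ is a subformula of $G$. The *vocabulary* $\mathrm{Voc}(F)$ consists of the atoms of $F$ and their negations.

Unfolding commutes with negation and with substitution, and it creates neither atoms nor free variables.

Sequents are lists of closed formulas. The rules are exchange and the following:
$$\frac{}{\vdash F,F^\perp}\,\mathsf{ax}\qquad
\frac{\vdash\Gamma,F\quad\vdash F^\perp,\Delta}{\vdash\Gamma,\Delta}\,\mathsf{cut}\qquad
\frac{}{\vdash 1}\,1\qquad
\frac{\vdash\Gamma}{\vdash\bot,\Gamma}\,\bot\qquad
\frac{}{\vdash\top,\Gamma}\,\top$$
$$\frac{\vdash F,\Gamma\quad\vdash G,\Delta}{\vdash F\otimes G,\Gamma,\Delta}\,\otimes\qquad
\frac{\vdash F,G,\Gamma}{\vdash F⅋G,\Gamma}\,⅋\qquad
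\frac{\vdash F,\Gamma\quad\vdash G,\Gamma}{\vdash F\,\&\,G,\Gamma}\,\&\qquad
\frac{\vdash F_i,\Gamma}{\vdash F_1\oplus F_2,\Gamma}\,\oplus_i$$
$$\frac{\vdash F,\Gamma}{\vdash\ ?F,\Gamma}\,?\mathsf d\qquad
\frac{\vdash\Gamma}{\vdash\ ?F,\Gamma}\,?\mathsf w\qquad
\frac{\vdash\ ?F,?F,\Gamma}{\vdash\ ?F,\Gamma}\,?\mathsf c\qquad
\frac{\vdash F,?\Gamma}{\vdash\ !F,?\Gamma}\,!\qquad
\frac{\vdash\mathrm{unf}(\sigma X.F),\Gamma}{\vdash\sigma X.F,\Gamma}\,\sigma$$
As in [11, Appendix C.2], an exchange may be the identity. Apart from the cut formulas, each formula occurrence in a premise is an *ancestor* of exactly one occurrence in the conclusion. This is its own copy if it belongs to the context, and the principal formula otherwise.

**Definition 2 (Pre-proof).** A *pre-proof* $\mathcal P=(\mathcal D,\mathcal R)$ is a finite derivation tree $\mathcal D$, whose open leaves are called *buds*, together with a *companion* $\mathcal R(B)$ for each bud $B$. The companion is a node strictly below $B$ with the same sequent. The graph $\mathcal G_{\mathcal P}$ has the nodes of $\mathcal D$ as vertices, a *tree edge* from each conclusion to each of its premises, and a *back-edge* from each bud to its companion. Along a back-edge, the ancestor relation is the identity on positions.

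In [11] buds are merged with their companions. Keeping them as vertices is only a notational convenience.

**Definition 3 (Traces and validity).** A *trace* along a path picks a formula occurrence at each position, each one an ancestor of the preceding one. For a $\nu$-formula $F$, an *$F$-progress point* is a position where the trace picks $F$ as the principal formula of a $\nu$ rule.

An infinite trace is *valid* if it has infinitely many $F$-progress points for some $F$ that is $\sqsubseteq$-minimal among the formulas it picks infinitely often. An infinite path *carries* the traces along its tails. A pre-proof is *valid* if every infinite path of its graph carries a valid trace.

### 2.2 Cut-reduction

We write $\rho(\pi_1,\dots,\pi_k)$ for a possibly infinite derivation ending with the rule $\rho$, and $\langle\pi\mid\pi'\rangle$ for a cut. As in [11, Appendix A], exchanges are left implicit in reductions and the two premises of a cut play symmetric roles. We use the following *key steps*, in which the displayed rules introduce the cut formulas:
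$$\begin{aligned}
\langle\sigma(\pi)\mid\sigma^\perp(\pi')\rangle&\to\langle\pi\mid\pi'\rangle, &
\langle ⅋(\pi)\mid\otimes(\pi_1,\pi_2)\rangle&\to\langle\langle\pi\mid\pi_2\rangle\mid\pi_1\rangle,\\
\langle ?\mathsf d(\pi)\mid\ !(\pi')\rangle&\to\langle\pi\mid\pi'\rangle, &
\langle\oplus_i(\pi)\mid\&(\pi_1,\pi_2)\rangle&\to\langle\pi\mid\pi_i\rangle,\\
\langle\bot(\pi)\mid 1\rangle&\to\pi, &
\langle\mathsf{ax}\mid\pi\rangle&\to\pi.
\end{aligned}$$
We also use *commutations*. If a cut formula lies in the context of the rule $\rho$ above it, the cut moves to those premises of $\rho$ that contain the formula. This means both premises for $\&$ and none for $\top$. The rule $\rho$ may itself be a cut. If it is a promotion $!$, the other premise of the cut must end with a promotion too.

A pre-proof *unravels* into a possibly infinite derivation by following its back-edges. We write $\mathcal P\to^\omega\mathcal P_0$ if a reduction sequence of length at most $\omega$ leads from the unravelling of $\mathcal P$ to that of $\mathcal P_0$. For an infinite sequence, this means that the depth of the steps tends to infinity and that the limit is the unravelling of $\mathcal P_0$.

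## 3 Interpolation with Rankings

Throughout the rest of the paper, $\mathcal P_0=(\mathcal D_0,\mathcal R_0)$ is a valid pre-proof of $\vdash\Gamma,\Delta$. Each cut of $\mathcal D_0$ is given an arbitrary colour, $\mathsf l$ or $\mathsf r$. Let $\mathbb C^{\mathsf l}$ and $\mathbb C^{\mathsf r}$ be the vocabularies of the cut formulas of each colour, and put
$$V^{\mathsf l}=\mathrm{Voc}(\Gamma)\cup\mathbb C^{\mathsf l},\qquad V^{\mathsf r}=\mathrm{Voc}(\Delta)\cup\mathbb C^{\mathsf r}.$$

### 3.1 The coloured graph and its rankings

**Definition 4 (Coloured graph).** Consider the pairs $(v,c)$ where $v$ is a node of $\mathcal D_0$ and $c$ colours each occurrence of its sequent $\mathsf l$ or $\mathsf r$. We say that $(v,c)$ lies *over* $v$. Each edge $v\to v'$ of $\mathcal G_{\mathcal P_0}$ gives one edge $(v,c)\to(v',c')$, where ancestors inherit their colours and the formulas introduced by a cut take the colour of that cut.

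Let $o$ be the root of $\mathcal D_0$ with $\Gamma$ coloured $\mathsf l$ and $\Delta$ coloured $\mathsf r$. The *coloured graph* $\mathcal H$ consists of the pairs reachable from $o$. The formulas of colour $\mathsf l$ and $\mathsf r$ at a vertex $u$ form the lists $\Gamma_u$ and $\Delta_u$.

The graph $\mathcal H$ is finite and unravels to the same derivation as $\mathcal P_0$. A trace along a path of $\mathcal H$ keeps a single colour. Since an ancestor of a formula has no new atoms, induction along a path from $o$ gives
$$\mathrm{Voc}(\Gamma_u)\subseteq V^{\mathsf l},\qquad \mathrm{Voc}(\Delta_u)\subseteq V^{\mathsf r}.\tag{1}$$

**Definition 5 (Ranking).** A *ranking* numbers the vertices of $\mathcal H$ as $1,\dots,n$ and gives each vertex $u$ a colour $\varepsilon_u$, subject to one condition. If $m$ is the greatest vertex that an infinite path visits infinitely often, then this path carries a valid trace of colour $\varepsilon_m$.

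### 3.2 Solving systems of equations

**Lemma 6.** *Take a directed graph with vertices $1,\dots,n$. For each vertex $u$, let $\sigma_u\in\{\mu,\nu\}$, and let $E_u$ be a formula whose free variables are exactly the $X_w$ with $w$ a successor of $u$. There are closed formulas $I_1,\dots,I_n$, using only atoms of $E_1,\dots,E_n$, such that:*

1. *$I_u$ is a $\sigma_u$-formula and $\mathrm{unf}(I_u)=E_u[I_1/X_1,\dots,I_n/X_n]$;*
2. *$I_m\sqsubseteq I_u$ whenever some path from $u$ to $m$ has all its vertices $\le m$.*

*Proof.* Define substitutions by $\theta_0=\mathrm{id}$ and
$$F\theta_k=(F\theta_{k-1})\,[\,\sigma_kX_k.(E_k\theta_{k-1})\,/\,X_k\,].$$
By induction on $k$, the substitution $\theta_k$ fixes $X_{k+1},\dots,X_n$ and leaves none of $X_1,\dots,X_k$ free. Moreover,
$$\text{for }u\le k,\quad X_u\theta_k\text{ is a }\sigma_u\text{-formula and }\mathrm{unf}(X_u\theta_k)=E_u\theta_k.\tag{2}$$
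For $u=k$ this is the definition of $\theta_k$. For $u<k$ it follows from the induction hypothesis, because unfolding commutes with substitution. Setting $I_u=X_u\theta_n$ gives item 1.

For item 2, stop the path at its first visit to $m$, and let $\theta=\theta_{m-1}$. We show that $X_m$ is free in $X_w\theta$ for every $w$ on the path, going backwards. This holds for $w=m$. Suppose it holds for a successor of some $w<m$. Then $X_m$ is free in $E_w\theta$, which is the unfolding of $X_w\theta$ by (2), so it is free in $X_w\theta$.

Thus $X_m$ is free in $X_u\theta$. The remaining substitutions turn $X_m$ into $I_m$ and $X_u\theta$ into $I_u$. ∎

**Example 7.** Take $E_1=X_1\oplus X_2$, $E_2=X_1$, $\sigma_1=\mu$ and $\sigma_2=\nu$. Then $I_2=\nu X_2.\mu X_1.(X_1\oplus X_2)$ and $I_1=\mu X_1.(X_1\oplus I_2)$. Even if the graph is entered at vertex $1$, a trace through both formulas is governed by $I_2$. This freedom is what makes tree-compatibility unnecessary.

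### 3.3 Weak proof-relevant interpolation theorem

Suppose that $\mathcal H$ has a ranking, and put
$$\sigma_u=\mu\ \text{ if }\varepsilon_u=\mathsf l,\qquad\sigma_u=\nu\ \text{ if }\varepsilon_u=\mathsf r.$$
Table 1 defines a formula $E_u$ for each vertex $u$. There $\rho$ is the rule at $u$, and $p,q$ are the successors of $u$ when they exist. The colour of $\rho$ is that of its principal formula, of the cut, or of both formulas of a one-coloured axiom.

| | rule $\rho$ at $u$ | $E_u$ | $L'_u$ | $R'_u$ |
|---|---|---|---|---|
| 1 | none (bud), or exchange | $X_p$ | $L_p$ | $R_p$ |
| 2 | $⅋,\ \oplus_i,\ \bot,\ ?\mathsf d,\ ?\mathsf w,\ ?\mathsf c,\ \mu,\ \nu$ | $X_p$ | $\rho(L_p)$ | $R_p$ |
| 3 | $\otimes,\ \mathsf{cut}$ | $X_p⅋X_q$ | $⅋(\rho(L_p,L_q))$ | $\otimes(R_p,R_q)$ |
| 4 | $\&$ | $X_p\oplus X_q$ | $\rho(\oplus_1(L_p),\oplus_2(L_q))$ | $\&(R_p,R_q)$ |
| 5 | $!$ | $?X_p$ | $\rho(?\mathsf d(L_p))$ | $!(R_p)$ |
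| 6 | $1$, or one-coloured axiom | $\bot$ | $\bot(\rho)$ | $1$ |
| 7 | $\top$ | $0$ | $\rho$ | $\top$ |
| 8 | axiom with $\Gamma_u=F$, $\Delta_u=F^\perp$ | $F^\perp$ | $\mathsf{ax}$ | $\mathsf{ax}$ |

**Table 1.** Rows 2–7 are written for $\rho$ of colour $\mathsf l$. For colour $\mathsf r$, negate the entry for $E_u$ and swap the letters $L$ and $R$, in the headings as well as in the entries.

Let $I_1,\dots,I_n$ be given by Lemma 6. We define derivations $L_u$ of $\vdash\Gamma_u,I_u$ and $R_u$ of $\vdash\Delta_u,I_u^\perp$ by
$$L_u=\sigma_u(L'_u),\qquad R_u=\sigma_u^\perp(R'_u).\tag{3}$$
In (3) and in the table, $\rho$ acts on the same formulas as it does at $u$, and every other rule acts on the interpolant. Exchanges are inserted where the order of formulas requires them. Each equation places a finite, non-empty *block* of inferences below the derivations attached to the successors of $u$. The equations therefore determine all the $L_u$ and $R_u$.

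**Lemma 8.** *The blocks are correct derivations. If $u$ has rule $\rho$ and successors $w_1,\dots,w_k$, then*
$$\langle L_u\mid R_u\rangle\to^*\rho\big(\langle L_{w_1}\mid R_{w_1}\rangle,\dots,\langle L_{w_k}\mid R_{w_k}\rangle\big),$$
*where $\rho$ is omitted in row 1.*

*Proof.* By symmetry it suffices to treat the rows as written. By Lemma 6(1), $\mathrm{unf}(I_u)$ is $E_u$ with $I_p,I_q$ in place of $X_p,X_q$, and $\mathrm{unf}(I_u^\perp)$ is its negation.

Up to order, $\Delta_u$ is passed unchanged to each successor in rows 1, 2, 4 and 5. It is divided into $\Delta_p,\Delta_q$ in row 3, and it is empty in row 6. In row 5 the context at $u$ consists of $?$-formulas, so both promotions are legal. Hence $L'_u$ derives $\vdash\Gamma_u,\mathrm{unf}(I_u)$ and $R'_u$ derives $\vdash\Delta_u,\mathrm{unf}(I_u^\perp)$ in every row.

The key step for fixed-points reduces $\langle L_u\mid R_u\rangle$ to $\langle L'_u\mid R'_u\rangle$, which settles row 1. Rows 2 and 7 then need one commutation with $\rho$. Rows 6 and 8 need one key step. Rows 4 and 5 need a commutation with $\rho$, followed by one key step in each premise. In row 5 the commutation is allowed because $R'_u$ ends with a promotion. In row 3, a key step and two commutations give
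$$\langle L'_u\mid R'_u\rangle\to\langle\langle\rho(L_p,L_q)\mid R_q\rangle\mid R_p\rangle\to^2\rho(\langle L_p\mid R_p\rangle,\langle L_q\mid R_q\rangle).\qquad∎$$

Each edge $u\to w$ of $\mathcal H$ gives a path through the block of $L_u$, ending at the conclusion of $L_w$. The table shows two kinds of traces along this path.

- **(T1)** Each trace of colour $\mathsf l$ along $u\to w$ is reproduced, up to repetitions. It keeps its progress point if it has one.
- **(T2)** The interpolant gives the trace $I_u,\ \mathrm{unf}(I_u),\ I_w$, up to repetitions. It starts at the principal formula of a $\sigma_u$ rule, and $I_w\sqsubseteq\mathrm{unf}(I_u)$.

The same holds for $R_u$, with colour $\mathsf r$ and negated interpolants.

**Theorem 9 (Weak interpolation).** *If $\mathcal H$ has a ranking, there are a formula $I$ and pre-proofs $\mathcal P^{\mathsf l}$ of $\vdash\Gamma,I$ and $\mathcal P^{\mathsf r}$ of $\vdash\Delta,I^\perp$ such that:*

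- *(i) their companion functions are injective, and $\mathrm{Voc}(I)\subseteq V^{\mathsf l}\cap V^{\mathsf r}$;*
- *(ii) $\mathcal P=\langle\mathcal P^{\mathsf l}\mid\mathcal P^{\mathsf r}\rangle$ is valid;*
- *(iii) $\mathcal P\to^\omega\mathcal P_0$.*

*Proof.* **(i)** Let $I=I_o$. Atoms enter the equations only in row 8, where they belong to $V^{\mathsf l}\cap V^{\mathsf r}$ by (1).

To write $L_o$ as a pre-proof $\mathcal P^{\mathsf l}$, expand it block by block. Stop a branch when it reaches, for the second time, the same vertex $u$ lying over a bud. Make this leaf a bud, with the earlier conclusion of $L_u$ as companion. Every infinite path of $\mathcal H$ repeats such a vertex, so the tree is finite by König's lemma. If several buds share a companion, repeat its sequent by identity exchanges and give each bud its own copy. Obtain $\mathcal P^{\mathsf r}$ from $R_o$ in the same way.

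**(ii)** An infinite path of $\mathcal P$ eventually lies in one factor. Suppose that this is $\mathcal P^{\mathsf l}$. The path then runs through the blocks of an infinite path of $\mathcal H$. Let $m$ be the greatest vertex visited infinitely often.

If $\varepsilon_m=\mathsf l$, the ranking provides a valid trace of colour $\mathsf l$, and (T1) transfers it to $\mathcal P^{\mathsf l}$.

If $\varepsilon_m=\mathsf r$, then $I_m$ is a $\nu$-formula, and we follow the interpolant using (T2). Each visit to $m$ gives an $I_m$-progress point. From some point on, the path leads from each of its vertices $w$ to $m$ through vertices $\le m$, so $I_m\sqsubseteq I_w$ by Lemma 6(2). By (T2), $I_m$ is then a subformula of every formula on the trace. Hence the trace is valid.

The argument for $\mathcal P^{\mathsf r}$ is symmetric, since $I_m^\perp$ is a $\nu$-formula when $\varepsilon_m=\mathsf l$ and negation preserves $\sqsubseteq$.

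**(iii)** Let $\pi_k$ be obtained by unravelling $\mathcal H$ for $k$ steps from $o$ and placing $\langle L_u\mid R_u\rangle$ at the end $u$ of each path of length $k$. Then $\pi_0$ is the unravelling of $\mathcal P$. Applying Lemma 8 to these finitely many cuts gives $\pi_k\to^*\pi_{k+1}$.

As $\mathcal P_0$ is valid, no closed path of $\mathcal H$ consists only of buds and exchanges. So the depth of these cuts tends to infinity with $k$, unless none is left. Outside them, $\pi_k$ agrees with the unravelling of $\mathcal P_0$, which is therefore the limit. ∎

## 4 Proof-relevant interpolation for circular proofs

It remains to obtain a ranking from a trace manifold.

### 4.1 Trace manifolds

The *basic cycle* $C_B$ of a bud $B$ consists of the tree path from its companion to $B$, followed by the back-edge. Two buds are *adjacent* if the companion of one lies on the basic cycle of the other. A non-empty set of buds is *connected* if it is connected under adjacency. Closed paths have positive length, and a trace along a closed path is *closed* if it ends at the occurrence where it starts.

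**Definition 10 (Trace manifold [3, 11]).** A *trace manifold* provides, for every connected set $\mathcal B$, a closed trace $\tau_{\mathcal B,B}$ along $C_B$ for each $B\in\mathcal B$, a bud $B_{\mathcal B}\in\mathcal B$, and a $\nu$-formula $F_{\mathcal B}$, such that:

- **(M1)** if $B,B'\in\mathcal B$ and the companion of $B'$ lies on $C_B$, then $\tau_{\mathcal B,B}$ and $\tau_{\mathcal B,B'}$ pick the same occurrence at this companion;
- **(M2)** $\tau_{\mathcal B,B_{\mathcal B}}$ has an $F_{\mathcal B}$-progress point, and $F_{\mathcal B}$ is $\sqsubseteq$-minimal among the formulas on the traces $\tau_{\mathcal B,B}$, $B\in\mathcal B$.

**Lemma 11.** *Suppose that $\mathcal P_0$ has a trace manifold, and let $\gamma$ be a closed path of $\mathcal G_{\mathcal P_0}$.*

1. *The buds on $\gamma$ form a connected set.*
2. *Let $\mathcal B$ be any connected set containing them. There is a closed trace along $\gamma$ that uses only formulas of the traces $\tau_{\mathcal B,B}$ and picks $\tau_{\mathcal B,B}(B)$ at every visit to a bud $B$. It has an $F_{\mathcal B}$-progress point if $\gamma$ visits $B_{\mathcal B}$.*

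*Proof.* Repeat $\gamma$ periodically to get $(v_i)_{i\in\mathbb Z}$. We charge each step $v_i\to v_{i+1}$ to a bud $B_i$. A back-edge is charged to its source. A tree edge enters the subtree rooted at $v_{i+1}$. Since the path returns to $v_i$, it later leaves this subtree by a back-edge, and we charge the step to the source of the first such back-edge. In both cases the step lies on $C_{B_i}$. The $B_i$ are exactly the buds on $\gamma$.

We claim that $B_i=B_{i+1}$ unless $v_{i+1}$ is the companion of one of them. Suppose that it is the companion of neither, so that step $i$ is a tree edge. If $v_{i+1}$ is a bud, both steps are charged to it. Otherwise, the back-edge that first leaves the subtree of $v_{i+2}$ lands strictly below $v_{i+1}$. It is then also the first to leave the subtree of $v_{i+1}$, which proves the claim.

Since $v_{i+1}$ lies on both $C_{B_i}$ and $C_{B_{i+1}}$, the buds $B_i$ and $B_{i+1}$ are equal or adjacent. This gives item 1. By the claim and (M1), their traces agree at $v_{i+1}$. Hence
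$$i\mapsto\tau_{\mathcal B,B_i}(v_i)$$
is a trace. It repeats with $\gamma$, so it is closed, and it picks $\tau_{\mathcal B,B}(B)$ at each bud $B$.

For the progress point, it suffices to show that if $\gamma$ visits $B$, then every tree edge $v\to v'$ of $C_B$ is charged to $B$ at some time. Fix a visit to $B$ and take the last preceding entry into the subtree of $v'$. This entry uses $v\to v'$, the only edge into that subtree, and the next exit is the back-edge of $B$. ∎

### 4.2 From trace manifolds to rankings

**Lemma 12.** *If $\mathcal P_0$ has a trace manifold, then $\mathcal H$ has a ranking.*

*Proof.* We assign the numbers from $n$ down to $1$. Suppose that $m$ vertices are still unnumbered, and consider the subgraph they induce. If it has no closed path, give the number $m$ to any of them and choose $\varepsilon_m$ arbitrarily.

Otherwise, choose a strongly connected component $U_m$ of this subgraph that contains a closed path. Some closed path visits exactly the vertices of $U_m$. By Lemma 11(1), applied to its projection to $\mathcal G_{\mathcal P_0}$, the buds lying under $U_m$ form a connected set $\mathcal B_m$. Put $B=B_{\mathcal B_m}$. Give the number $m$ to a vertex of $U_m$ over $B$, and let $\varepsilon_m$ be the colour of the occurrence $\tau_{\mathcal B_m,B}(B)$ at this vertex.

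Now let $m$ be the greatest vertex that some infinite path visits infinitely often. A tail of this path is a concatenation of closed paths from $m$ to $m$ through vertices $\le m$. So $m$ was numbered by the second case, and these closed paths lie in $U_m$.

Apply Lemma 11(2) with $\mathcal B_m$ to each of their projections. The resulting traces all start and end at the occurrence that defines $\varepsilon_m$, so they concatenate into a trace of colour $\varepsilon_m$. Each piece has an $F_{\mathcal B_m}$-progress point, and $F_{\mathcal B_m}$ is minimal on the whole trace by (M2). The trace is therefore valid. ∎

### 4.3 The interpolation theorem

A cut is *semi-analytic* if the vocabulary of its cut formula is contained in that of some formula of its conclusion. Analytic cuts are a special case. If all cuts are (semi-)analytic, induction from the root shows that every formula $C$ of $\mathcal D_0$, and in particular every cut formula, satisfies
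$$\mathrm{Voc}(C)\subseteq\mathrm{Voc}(\Gamma)\quad\text{or}\quad\mathrm{Voc}(C)\subseteq\mathrm{Voc}(\Delta).\tag{4}$$
As in [11, Section 3.3], this is the only property of such cuts that is used.

**Theorem 13 (Proof-relevant interpolation for $\mu\mathsf{LL}^\omega$ [11, Section 4.4]).** *Let $\mathcal P_0$ be a valid pre-proof of $\vdash\Gamma,\Delta$ that has a trace manifold and whose cuts are (semi-)analytic. One can construct a formula $I$ and pre-proofs $\mathcal P^{\mathsf l}$ of $\vdash\Gamma,I$ and $\mathcal P^{\mathsf r}$ of $\vdash\Delta,I^\perp$ such that:*

- *(i) their companion functions are injective, and $\mathrm{Voc}(I)\subseteq\mathrm{Voc}(\Gamma)\cap\mathrm{Voc}(\Delta)$;*
- *(ii) $\mathcal P=\langle\mathcal P^{\mathsf l}\mid\mathcal P^{\mathsf r}\rangle$ is valid;*
- *(iii) $\mathcal P\to^\omega\mathcal P_0$.*

*For arbitrary cuts, coloured in any way, the same holds with the bound $\mathrm{Voc}(I)\subseteq V^{\mathsf l}\cap V^{\mathsf r}$. In particular, (i)–(iii) hold as stated whenever*
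$$(\mathbb C^{\mathsf l}\setminus\mathrm{Voc}(\Gamma))\cap V^{\mathsf r}=\emptyset=(\mathbb C^{\mathsf r}\setminus\mathrm{Voc}(\Delta))\cap V^{\mathsf l}.\tag{5}$$

*Proof.* Lemma 12 and Theorem 9 give the statement for arbitrary cuts, and their constructions are effective. Condition (5) implies $V^{\mathsf l}\cap V^{\mathsf r}=\mathrm{Voc}(\Gamma)\cap\mathrm{Voc}(\Delta)$. If the cuts are (semi-)analytic, colour a cut $\mathsf l$ when the first inclusion of (4) holds and $\mathsf r$ otherwise. Both set differences in (5) are then empty. ∎

## 5 Conclusion

**Summary of the paper.** The theorem of Osorio-Valencia and Saurin follows from three separate facts. A trace manifold ranks the coloured graph. Eliminating unknowns in the order of the ranking gives the interpolant. The local steps of finite proof-relevant interpolation give the two factors and the reduction. The resulting interpolant need not coincide with the one computed by the two-phase procedure of [11].

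**Future works.** We have treated the propositional system only, as [11] does for circular proofs. With quantifiers, the unknowns would have to depend on first-order parameters, and it would be interesting to find the corresponding form of Lemma 6.

## A Appendix on Section 4

### A.1 Preservation of trace manifolds

**Proposition 14.** *The pre-proofs $\mathcal P^{\mathsf l}$ and $\mathcal P^{\mathsf r}$ constructed for Theorem 13 have trace manifolds.*

*Proof.* By symmetry we treat $\mathcal P^{\mathsf l}$. Let $\mathcal B'$ be a connected set of its buds. The basic cycle of each $B\in\mathcal B'$ runs through the blocks of a closed path $\gamma_B$ of $\mathcal H$.

Every companion of $\mathcal P^{\mathsf l}$ is a copy of the conclusion of some $L_u$ with $u$ over a bud of $\mathcal P_0$. So the paths of adjacent buds share such a vertex $u$. The union of the $\gamma_B$ is therefore strongly connected, and it lies in $U_m$, where $m$ is its greatest vertex. Choose for $B_{\mathcal B'}$ a bud whose path visits $m$.

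If $\varepsilon_m=\mathsf r$, follow the interpolant along each basic cycle. These traces are closed and agree at companions, which is (M1). Condition (M2) holds for $I_m$, by (T2) and Lemma 6(2).

If $\varepsilon_m=\mathsf l$, take along each $\gamma_B$ the closed trace given by Lemma 11(2) for $\mathcal B_m$. At a vertex over a bud $B_0$ of $\mathcal P_0$, each of these traces picks $\tau_{\mathcal B_m,B_0}(B_0)$. As $\mathcal B'$ is connected, they all have the same colour, which is $\varepsilon_m=\mathsf l$. By (T1) they give closed traces in $\mathcal P^{\mathsf l}$. These agree at companions and satisfy (M2) for $F_{\mathcal B_m}$. ∎

**Remark 15.** In [11], a pre-proof is *strongly valid* if every infinite path carries a valid trace whose occurrence depends only on the current node. This property is preserved too.

Suppose that $\mathcal P_0$ is strongly valid. For each connected $\mathcal B$, take a path in the union of its basic cycles that uses all their edges infinitely often, and restrict such a trace to the cycles. This gives a trace manifold in which $\tau_{\mathcal B,B}(v)$ does not depend on $B$. The traces of Lemma 12, and their copies under (T1), then depend only on the current node.

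The trace (T2) could fail to do so only in row 3, at a sequent containing both $I_p$ and $I_q$. But we follow the interpolant in $\mathcal P^{\mathsf l}$ only when the trace of Lemma 12 has colour $\mathsf r$. That trace picks a fixed occurrence in the context of $\rho$, which has an ancestor in just one premise. So the path eventually always takes this premise, and (T2) always makes the same choice. The case of $\mathcal P^{\mathsf r}$ is symmetric.

### A.2 Valid circular proofs without a trace manifold

Here we use one external result, the determinisation theorem [10, 12]. For every nondeterministic Büchi automaton, one can construct a complete deterministic finite automaton with an integer priority on each state, with the following property. The Büchi automaton accepts an infinite word exactly when the greatest priority seen infinitely often on the deterministic run is even.

**Theorem 16.** *Theorem 13 remains true without the assumption that $\mathcal P_0$ has a trace manifold.*

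*Proof.* A Büchi automaton reading the edges of a path of $\mathcal H$ can check that the path carries a valid trace of colour $\mathsf l$. It guesses a $\nu$-formula $F$ of $\mathcal D_0$, a starting time, and a trace of colour $\mathsf l$ that avoids the proper subformulas of $F$. It visits an accepting state at each $F$-progress point.

Determinise this automaton. Let $\mathcal H'$ be the part of its product with $\mathcal H$ that is reachable from $o$ paired with the initial state. The graph $\mathcal H'$ only adds a state to each vertex of $\mathcal H$. It is finite, has one successor for each premise or back-edge, and has the same coloured unravelling. Section 3 therefore applies to it word for word.

Number the vertices of $\mathcal H'$ by non-decreasing priority, and put $\varepsilon_u=\mathsf l$ exactly when the priority of $u$ is even. Consider an infinite path, extended backwards to the root, and let $m$ be the greatest vertex it visits infinitely often.

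If $\varepsilon_m=\mathsf l$, the path is accepted, so it carries a valid trace of colour $\mathsf l$. Otherwise it carries no valid trace of that colour. As $\mathcal P_0$ is valid, it then carries one of colour $\mathsf r$. So $\mathcal H'$ has a ranking and Theorem 9 applies. The vocabulary bounds follow as in the proof of Theorem 13. ∎
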